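\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Cb}{\overline{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Two constructions of classical affine $\WW$-algebras]
{A short comparison of the two constructions of classical affine $\WW$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Suh's theorem that the classical BRST complex and the
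Drinfeld--Sokolov Hamiltonian reduction produce the same Poisson vertex algebra.
The proof uses the odd derivation that sends each constrained current to its
antighost. Its anticommutator with the BRST differential is diagonalizable, and
the eigenspaces split the complex into an acyclic ideal and the gauge complex of
the Hamiltonian reduction. The argument covers every nilpotent element, every
level and the whole pencil of $\lambda$-brackets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Classical affine $\WW$-algebras arose in the work of Drinfeld and Sokolov
\cite{DS} as algebras of gauge invariant differential polynomials. Their quantum
counterparts were defined as BRST cohomology by Feigin and Frenkel \cite{FF}, and
for arbitrary nilpotent elements by Kac, Roan and Wakimoto \cite{KRW}. Both
constructions make sense for Poisson vertex algebras (PVAs).

More precisely, take a simple Lie algebra $\g$, a nilpotent element $f$ and a
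level $k$. The classical BRST complex $(C,Q)$ has a cohomology
$\WW_1(\g,f,k)$. The Hamiltonian reduction of the affine PVA of $\g$ is an
algebra $\WW_2(\g,f,k)$ of invariants; see \cite{DKV}. Suh
\cite[Section 3.3]{S1} proved that an explicit map identifies these two PVAs,
and extended the result to superalgebras and to the supersymmetric setting in
\cite{S2,S3}.

Two approaches to such a comparison are in use. The algebraic one goes back to
de Boer and Tjin \cite{dBT} and to Kac and Wakimoto \cite{KW}; for a recent use
in the classical case, see \cite[Section 3]{GWB}. One introduces dressed
currents $J_b$, computes $QJ_b$, factors $C$ as a tensor product of complexes,
and applies the K\"unneth formula and a filtration. This is the route of
\cite{S1}. There the filtration is controlled by an energy-momentum field, whose
formula requires $k\neq0$, and the differentials and the $\lambda$-brackets of
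the two sides are then compared on monomials. The geometric approach goes back to
Kostant and Sternberg \cite{KS}. It combines a Koszul resolution, a spectral
sequence, and the decomposition of the constraint space as the product of a
unipotent group and a Slodowy slice \cite{GG}. See \cite[Section 2]{A2} for the
finite dimensional case and \cite{A1,GJ} for arc spaces, which correspond to
$k=0$.

In this paper we start from the odd derivation $\kappa$ of $C$ that sends a
constrained current $a$ to its antighost $\phi_a$ and kills the other generators.
The derivation $Q\kappa+\kappa Q$ turns out to be diagonalizable. Its kernel is
the algebra generated by the dressed currents, the neutral fields and the ghosts.
This algebra is therefore a subcomplex, and $QJ_b$ never has to be computed. The
other eigenspaces add up to the ideal $K$ generated by the constraints and the
antighosts, which is therefore acyclic. The same ideal gives the rest of the
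comparison: $H^0(C/K)$ is $\WW_2(\g,f,k)$ by definition, and the
$\lambda$-brackets agree because invariants normalize $K$. A second homotopy
removes the higher cohomology.

Thus we need no brackets of dressed currents, K\"unneth formula, spectral
sequence, energy-momentum field, slice theorem, or generators of the
$\WW$-algebra. Beyond the PVA axioms, the one input is that $\ad f$ is injective
on the positive part of $\g$.

Several ingredients are borrowed. Contracting pairs $(x,Qx)$ by a counting
operator is a standard device in local BRST cohomology \cite{BBH,B}. The dressed
currents and the splitting of the complex come from \cite{dBT,KW}. Proposition
\ref{prop:van} is the filtration argument of those papers, with the grading used
in \cite{S1}, recast as the inversion of one triangular operator. Comparing
brackets through the normalizer of the constraint ideal is customary in classical
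BRST theory \cite{KS,Ki}. Our contribution is the derivation of the splitting
from $\kappa$, and the resulting short proof of the whole theorem.

\bigskip
\centerline{\textbf{Outline}}
\smallskip

Section \ref{sec:pva} fixes conventions and records two elementary lemmas.
Sections \ref{sec:brst} and \ref{sec:ham} describe the two constructions. The
comparison, Theorem \ref{thm:main}, is proved in Section \ref{sec:comp}.

\section{Poisson vertex algebras and homotopies}\label{sec:pva}

We work over $\CC$ and write $|a|$ for the parity of $a$. A differential algebra
is a unital supercommutative algebra with an even derivation $\partial$. All
ideals and subalgebras are stable under $\partial$, and all derivations and
homomorphisms commute with $\partial$. A differential algebra is \emph{freely
generated} by elements $x_i$ if it is the free supercommutative algebra on the
$\partial^rx_i$, $r\geq0$. A derivation is then specified by arbitrary values, of
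the appropriate parity, on the $x_i$.

\begin{defn}[Poisson vertex algebra, see \cite{BDK,DK}]
A PVA is a differential algebra $A$ with a parity preserving linear map
$\{\cdot_\lambda\cdot\}:A\otimes A\to A[\lambda]$ satisfying
\begin{enumerate}[(i)]
\item $\{\partial a_\lambda b\}=-\lambda\{a_\lambda b\}$ and
$\{a_\lambda\partial b\}=(\lambda+\partial)\{a_\lambda b\}$,
\item $\{b_\lambda a\}=-(-1)^{|a||b|}\{a_{-\lambda-\partial}b\}$,
\item $\{a_\lambda\{b_\mu c\}\}-(-1)^{|a||b|}\{b_\mu\{a_\lambda c\}\}
=\{\{a_\lambda b\}_{\lambda+\mu}c\}$,
\item $\{a_\lambda bc\}=\{a_\lambda b\}c+(-1)^{|a||b|}b\{a_\lambda c\}$.
\end{enumerate}
\end{defn}

Axioms (ii) and (iv) give
\begin{equation}\label{eq:right}
\{ab_\lambda c\}=(-1)^{|b||c|}\{a_{\lambda+\partial}c\}_\to b
+(-1)^{|a|(|b|+|c|)}\{b_{\lambda+\partial}c\}_\to a,
\end{equation}
where the arrow means that $\partial$ acts on the factor to its right. For an odd
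element $d$, the operator $d_{(0)}=\{d_\lambda\,\cdot\,\}|_{\lambda=0}$ is an odd
derivation of the product and of the $\lambda$-bracket, and (iii) gives
\begin{equation}\label{eq:square}
2\,d_{(0)}^2=(d_{(0)}d)_{(0)}.
\end{equation}

\begin{lem}\label{lem:ideal}
Let $K$ be the ideal of the differential algebra underlying a PVA $A$ generated
by a set $G$, and let $y\in A$. If $\{G_\lambda y\}\subset K[\lambda]$, then
$\{K_\lambda y\}$ and $\{y_\lambda K\}$ lie in $K[\lambda]$. In particular,
$\{G_\lambda G\}\subset K[\lambda]$ implies $\{K_\lambda K\}\subset K[\lambda]$.
\end{lem}

\begin{proof}
The first claim follows from (i), \eqref{eq:right} and (ii). For the second,
apply the first to $y\in G$ and then to $y\in K$.
\end{proof}

\begin{lem}\label{lem:hom}
Let $Q$ and $\kappa$ be linear operators on a vector space $A$ with $Q^2=0$. Then
$\Delta=Q\kappa+\kappa Q$ commutes with $Q$. If $\Delta$ maps a $Q$-stable
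subspace $U$ bijectively onto itself, then every cocycle in $U$ belongs to $QA$.
\end{lem}

\begin{proof}
We have $Q\Delta=Q\kappa Q=\Delta Q$. Write a cocycle $z\in U$ as $\Delta y$ with
$y\in U$. Then $\Delta Qy=Qz=0$, so $Qy=0$ and $z=Q\kappa y$.
\end{proof}

If $Q$ and $\kappa$ are odd derivations, then $\Delta$ is an even derivation, so
it can be computed on generators.

\section{The two constructions and their equivalence}

Let $\g$ be a finite dimensional simple Lie algebra with an
$\mathfrak{sl}_2$-triple $(e,h,f)$ and the invariant form normalized by
$(e,f)=1$. Let $\g(j)$, $j\in\frac12\ZZ$, be the $j$-eigenspace of
$\ad\frac h2$, write $\g_{\leq j}=\bigoplus_{i\leq j}\g(i)$, and put
\[
\n=\bigoplus_{j>0}\g(j),\qquad \m=\bigoplus_{j\geq1}\g(j).
\]
Choose a basis $u_\alpha\in\g(j_\alpha)$ of $\n$, with dual basis $v^\alpha$.
Sums over Greek indices run over this basis.

Fix $k,c\in\CC$ and $p\in\g$ with $[p,\n]=0$. Let $V=S(\CC[\partial]\otimes\g)$
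be the affine PVA with
\begin{equation}\label{eq:aff}
\{a_\lambda b\}=[a,b]+k\lambda(a,b)+c\,(p,[a,b]),\qquad a,b\in\g.
\end{equation}
The last term vanishes when $a\in\n$. As in \cite{S1}, we omit $c$ and $p$ from
the notation.

\subsection{Construction by a BRST complex}\label{sec:brst}

Let $C$ be the PVA obtained from $V$ by freely adjoining odd generators
$\phi_{u_\alpha}$ (antighosts), odd generators $\phi^\alpha$ (ghosts), and even
generators $\Phi_{u_\alpha}$ for $j_\alpha=\frac12$. Extend the notation
linearly, with the conventions
\[
\phi_a=0\ \text{ for }a\in\g_{\leq0},\qquad \Phi_a=0\ \text{ for }a\in\m.
\]
Up to skewsymmetry, the only nonzero brackets of generators besides
\eqref{eq:aff} are
\[
\{\phi_a{}_\lambda\phi^\alpha\}=v^\alpha(a),\qquad
\{\Phi_a{}_\lambda\Phi_b\}=(f,[a,b]),\qquad a,b\in\n.
\]
The \emph{charge} is the grading of $C$ in which the $\partial^r\phi^\alpha$ have
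degree $1$, the $\partial^r\phi_a$ have degree $-1$, and the other variables have
degree $0$. The constraints
\[
X_a=a+(f,a)+\Phi_a,\qquad a\in\n,
\]
satisfy $\{X_a{}_\lambda X_b\}=X_{[a,b]}$, since $[\n,\n]\subset\m$ and
$(\n,\n)=0$. Set
\[
d=\sum_\alpha\phi^\alpha X_{u_\alpha}
+\frac12\sum_{\alpha,\beta}\phi^\alpha\phi^\beta\phi_{[u_\beta,u_\alpha]},
\qquad Q=d_{(0)}.
\]
By \eqref{eq:right}, for $w\in V$ we have
\begin{equation}\label{eq:Qw}
Qw=\sum_{\alpha,r}w_{\alpha,r}\,\partial^r\phi^\alpha,
\qquad\text{where}\quad
\{u_\alpha{}_\lambda w\}=\sum_{r\geq0}w_{\alpha,r}\lambda^r.
\end{equation}
On generators, the Leibniz rules give, for $b\in\g$ and $a\in\n$,
\begin{equation}\label{eq:Q}
\begin{aligned}
Qb&=\sum_\alpha\big(\phi^\alpha[u_\alpha,b]+k(u_\alpha,b)\partial\phi^\alpha\big),
&\quad Q\Phi_a&=\sum_\alpha(f,[u_\alpha,a])\phi^\alpha,\\
Q\phi_a&=X_a+\sum_\alpha\phi^\alpha\phi_{[u_\alpha,a]},
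&\quad Q\phi^\gamma&=\frac12\sum_{\alpha,\beta}
v^\gamma([u_\beta,u_\alpha])\phi^\alpha\phi^\beta.
\end{aligned}
\end{equation}

For completeness we recall the standard check that $Q^2=0$. Put
$T=\sum\phi^\alpha\phi^\beta X_{[u_\beta,u_\alpha]}$. By \eqref{eq:Q} we have
$QX_a=\sum\phi^\alpha X_{[u_\alpha,a]}$, so $Q$ sends the first sum in $d$ to
$\frac12T-T$. It sends the second sum to $\frac12T$ plus a multiple of
$\sum\phi^\alpha\phi^\beta\phi^\gamma\phi_{[u_\gamma,[u_\beta,u_\alpha]]}$, which
is zero by the Jacobi identity in $\n$. Hence $Qd=0$, and $Q^2=0$ by
\eqref{eq:square}.

\begin{defn}
The PVA $\WW_1(\g,f,k)$ is the cohomology $H(C,Q)=\bigoplus_nH^n(C,Q)$, graded by
charge, with the operations induced from $C$.
\end{defn}

\subsection{Construction by Hamiltonian reduction}\label{sec:ham}

Let $I\subset V$ be the ideal generated by the elements $m+(f,m)$, $m\in\m$. The
quotient $P=V/I$ is freely generated by a basis of $\g_{\leq1/2}$. For $a\in\n$
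and $m\in\m$, the bracket $\{a_\lambda\, m+(f,m)\}=[a,m]$ lies in $I$, because
$(f,[a,m])=0$. Hence $\{\n_\lambda I\}\subset I[\lambda]$.

\begin{defn}
The PVA $\WW_2(\g,f,k)$ is the differential algebra
\[
P^{\ad_\lambda\n}=\{\,w+I\mid \{\n_\lambda w\}\subset I[\lambda]\,\}
\]
with the bracket $\{w+I\,{}_\lambda\,w'+I\}=\{w_\lambda w'\}+I[\lambda]$.
\end{defn}

By Lemma \ref{lem:ideal}, the bracket does not depend on the representatives.
That its coefficients are again invariant is well known \cite{DKV}, and it also
follows from the proof of Theorem \ref{thm:main}.

\begin{rem}
In \cite{S1} the generators of $I$ appear with both signs, $m\pm(f,m)$. The plus
sign is the one compatible with the element $d$. For $p=0$, which is the case
treated in \cite[Section 3.3]{S1}, the automorphism
$\exp(\pi\sqrt{-1}\,\ad\frac h2)$ of $V$ preserves $\n$ and exchanges the two
ideals. So the two signs give isomorphic reductions.
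\end{rem}

\subsection{Comparison of the two constructions}\label{sec:comp}

Let $K\subset C$ be the ideal generated by the $\phi_a$ and $X_a$, $a\in\n$. By
\eqref{eq:Q} it is also generated by the $\phi_a$ and $Q\phi_a$, so it is a
subcomplex. The relations $X_a=0$ for $a\in\g(\frac12)$ eliminate $\Phi_a=-a$,
and the relations $X_m=0$ for $m\in\m$ are those defining $I$. Therefore
\[
\Cb:=C/K=P\otimes\textstyle\bigwedge[\,\partial^r\phi^\alpha\mid r\geq0\,].
\]
Let $\pi:C\to\Cb$ be the projection. Let $C_-\subset C$ be the subalgebra
generated by the $\Phi_a$, the $\phi^\alpha$ and the dressed currents
\[
J_b=b+\sum_\alpha\phi^\alpha\phi_{[u_\alpha,b]},\qquad b\in\g_{\leq0}.
\]
This is the algebra denoted by $S(R_-)$ in \cite{S1}.

\begin{prop}\label{prop:split}
The subalgebra $C_-$ is a subcomplex, $C=C_-\oplus K$, and $H(K,Q)=0$. Hence the
maps $C_-\hookrightarrow C\xrightarrow{\pi}\Cb$ both induce isomorphisms in
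cohomology.
\end{prop}

\begin{proof}
Define an odd derivation $\kappa$ of $C$ by
\[
\kappa(b)=\phi_b\quad(b\in\g),\qquad
\kappa(\phi_a)=\kappa(\phi^\alpha)=\kappa(\Phi_a)=0,
\]
and put $\Delta=Q\kappa+\kappa Q$. For $a\in\n$ and $b\in\g_{\leq0}$, we read off
from \eqref{eq:Q} that
\[
\Delta\phi^\alpha=\Delta\Phi_a=0,\qquad \Delta\phi_a=\phi_a,\qquad
\Delta b=-\sum_\alpha\phi^\alpha\phi_{[u_\alpha,b]}.
\]
Since $\Delta$ is a derivation commuting with $Q$, it follows that
\[
\Delta J_b=0,\qquad \Delta(Q\phi_a)=Q\phi_a.
\]
The differences $J_b-b$ and $Q\phi_a-a$ are polynomials in the generators
$\Phi_{u_\alpha},\phi_{u_\alpha},\phi^\alpha$. So we may replace $b$ by $J_b$ and
$a$ by $Q\phi_a$ among the free generators of $C$. In the new generators,
$\Delta$ multiplies a monomial by the number of its factors of the form
$\partial^r\phi_{u_\alpha}$ or $\partial^rQ\phi_{u_\alpha}$. Thus
$C_-=\ker\Delta$, and $K$ is the sum of the other eigenspaces. In particular
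$C=C_-\oplus K$ is a direct sum of complexes, and $\Delta$ is bijective on $K$.
Lemma \ref{lem:hom} now gives $H(K,Q)=0$.
\end{proof}

\begin{prop}\label{prop:van}
We have $H^0(\Cb,Q)=\WW_2(\g,f,k)$ as subalgebras of $P$, and $H^n(\Cb,Q)=0$ for
$n\neq0$.
\end{prop}

\begin{proof}
The complex $\Cb$ has no elements of negative charge, and $\Cb{}^0=P$. The
$\partial^r\phi^\alpha$ are linearly independent over $P$. So by \eqref{eq:Qw},
the class $w+I$ is a cocycle exactly when $\{\n_\lambda w\}\subset I[\lambda]$.
It remains to treat the subcomplex $\Cb{}^{>0}$ of positive charge.

Grade the algebra $\Cb$ by the nonnegative integer weights
\[
\wt(\partial^rb)=1-2j\quad\big(b\in\g(j),\ j\leq\tfrac12\big),\qquad
\wt(\partial^r\phi^\alpha)=2j_\alpha-1.
\]
In $P$, any $x\in\g$ equals $x'-(f,x)$, where $x'$ is its projection to
$\g_{\leq1/2}$ along $\m$. So for $b\in\g(j)$ with $j\leq\frac12$, formula
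\eqref{eq:Q} becomes
\[
Qb=\sum_\alpha(f,[b,u_\alpha])\phi^\alpha
+\sum_\alpha\phi^\alpha[u_\alpha,b]'
+k\sum_\alpha(u_\alpha,b)\partial\phi^\alpha .
\]
The three sums have weights $\wt(b)$, $\wt(b)-1$ and $\wt(b)-2$. Also,
$Q\phi^\gamma$ has weight $\wt(\phi^\gamma)-1$. Hence $Q=Q_0+Q_1$, where $Q_1$
lowers the weight and $Q_0$ is the weight preserving odd derivation given by
\[
Q_0b=\sum_\alpha(b,[u_\alpha,f])\phi^\alpha,\qquad Q_0\phi^\alpha=0.
\]

By $\mathfrak{sl}_2$-theory, $\ad f:\g(j)\to\g(j-1)$ is injective for $j>0$, and
$\g(1-j)$ is dual to $\g(j-1)$. So there are $b_\alpha\in\g(1-j_\alpha)$ with
$Q_0b_\alpha=\phi^\alpha$. Complete the $b_\alpha$ to a basis of $\g_{\leq1/2}$
by homogeneous elements killed by $Q_0$. Let $\eta$ be the odd derivation of
$\Cb$ with $\eta(\phi^\alpha)=b_\alpha$ and $\eta(P)=0$. It preserves the weight,
so
\[
Q\eta+\eta Q=N+L,\qquad N=Q_0\eta+\eta Q_0,
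\]
where $L$ lowers the weight, and both $N$ and $L$ preserve the charge.

The derivation $N$ fixes $b_\alpha$ and $\phi^\alpha$ and kills the other
generators. It therefore multiplies a monomial by the number of its factors of
the form $\partial^rb_\alpha$ or $\partial^r\phi^\alpha$. This number is at least
the charge, so $N$ is invertible on $\Cb{}^{>0}$. As weights are nonnegative,
$N^{-1}L$ is locally nilpotent there. Hence $N+L=N(1+N^{-1}L)$ is bijective on
$\Cb{}^{>0}$, and Lemma \ref{lem:hom} finishes the proof.
\end{proof}

We can now prove the theorem of \cite[Section 3.3]{S1}. By Proposition
\ref{prop:split}, the inclusion identifies $H(C_-,Q)$ with
$H(C,Q)=\WW_1(\g,f,k)$.

\begin{thm}\label{thm:main}
Let $\iota:C_-\to P$ be the homomorphism of differential algebras given by
\[
J_b\mapsto b\quad(b\in\g_{\leq0}),\qquad
\Phi_a\mapsto-a\quad\big(a\in\g(\tfrac12)\big),\qquad \phi^\alpha\mapsto0.
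\]
The following statements hold for all $k,c\in\CC$ and all $p$ with $[p,\n]=0$.
\begin{enumerate}
\item We have $H^n(C,Q)=0$ for $n\neq0$, and $\iota$ induces an isomorphism of
differential algebras
\[
\WW_1(\g,f,k)=H(C_-,Q)\longrightarrow\WW_2(\g,f,k).
\]
\item This isomorphism preserves the $\lambda$-brackets.
\end{enumerate}
Thus $\WW_1(\g,f,k)$ and $\WW_2(\g,f,k)$ are isomorphic PVAs.
\end{thm}

\begin{proof}
The map $\iota$ agrees with $\pi$ on the part of $C_-$ of charge zero and
vanishes on the rest of $C_-$. So (1) follows from Propositions \ref{prop:split}
and \ref{prop:van}, and the isomorphism sends the class of any cocycle $z\in C$
of charge zero to $\pi(z)$.

For (2), let $z,z'$ be two such cocycles. Choose $w,w'\in V$ with $\pi(z)=w+I$
and $\pi(z')=w'+I$, so that $z-w$ and $z'-w'$ lie in $K$. For $a,b\in\n$ we have
\[
\{X_a{}_\lambda X_b\}=X_{[a,b]},\qquad
\{X_a{}_\lambda\phi_b\}=\{\phi_a{}_\lambda\phi_b\}=0.
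\]
Since $w+I$ is invariant, we also have
\[
\{X_a{}_\lambda w\}=\{a_\lambda w\}\in I[\lambda]\subset K[\lambda],\qquad
\{\phi_a{}_\lambda w\}=0,
\]
and likewise for $w'$. By Lemma \ref{lem:ideal}, the brackets $\{K_\lambda K\}$,
$\{w_\lambda K\}$ and $\{K_\lambda w'\}$ all lie in $K[\lambda]$. Therefore
\[
\pi\{z_\lambda z'\}=\pi\{w_\lambda w'\}=\{w_\lambda w'\}+I[\lambda],
\]
which is the bracket of $\pi(z)$ and $\pi(z')$ in $\WW_2(\g,f,k)$.
\end{proof}

\begin{rem}
Neither $Q$ nor $\pi$ depends on $c$, so one map identifies all the brackets of
the pencil \eqref{eq:aff} at once. The $\mathfrak{sl}_2$-triple was used only to
provide a grading with $f\in\g(-1)$ and $\ad f$ injective on $\n$. The proof
therefore applies unchanged to any good grading for $f$.
\end{rem}

\end{document}
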